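\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Oh}{\mathcal O}
\newcommand{\U}{\mathcal U}
\newcommand{\id}{\mathsf{id}}
\newcommand{\step}[2]{\medskip\noindent[Step #1] \textit{#2}\par\smallskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Loewner chains]{Loewner chains in pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contreras, D\'{\i}az-Madrigal and Gumenyuk proved that every evolution family in the unit disk comes from a Loewner chain. The known extensions to arbitrary evolution families in a domain $D\subset\C^n$ rest on a Runge embedding of $D$. We construct $\C^n$-valued Loewner chains without this hypothesis, in every dimension. The result covers all evolution families in strongly pseudoconvex domains and, in an arbitrary taut domain, all evolution families whose trajectories do not leave every compact set. With no restriction on the pseudoconvex domain or on the family, the product of the Loewner range with $\C$ is biholomorphic to a Runge domain in $\C^{n+1}$. The main tool is that a holomorphically convex compact piece of a Stein submanifold of positive codimension becomes polynomially convex after a small holomorphic perturbation.
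\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Loewner theory in the unit disk}

Loewner's method studies a univalent map by placing it in a family of maps with growing images, whose transition maps solve an ordinary differential equation. Bracci, Contreras and D\'{\i}az-Madrigal \cite{BCM1} freed the transition maps from all normalizations, and the matching notion of chain was introduced by Contreras, D\'{\i}az-Madrigal and Gumenyuk \cite{CDG}. We give both definitions for a domain $D\subset\C^n$ and $d\in[1,+\infty]$.

\begin{definition}
An {\sl evolution family of order $d$} in $D$ is a family $(\varphi_{s,t})_{0\le s\le t}$ of univalent self-maps of $D$, continuous in $(s,t)$ for the compact-open topology, such that
\begin{enumerate}
\item[EF1.] $\varphi_{s,s}=\id_D$,
\item[EF2.] $\varphi_{s,t}=\varphi_{u,t}\circ\varphi_{s,u}$ for $s\le u\le t$,
\item[EF3.] given a compact $K\subset D$ and $T>0$, there is $k\in L^d([0,T])$ with $|\varphi_{s,u}-\varphi_{s,t}|\le\int_u^tk(\xi)\,d\xi$ on $K$ for $0\le s\le u\le t\le T$.
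\end{enumerate}
\end{definition}

If $D$ is complete hyperbolic, univalence and continuity follow from EF1--EF3, see \cite{BCM2,ABHK}.

\begin{definition}
A {\sl Loewner chain of order $d$} is a family $(f_t)_{t\ge0}$ of holomorphic maps $f_t:D\to\C^n$ such that
\begin{enumerate}
\item[LC1.] every $f_t$ is univalent,
\item[LC2.] $f_s(D)\subset f_t(D)$ for $s\le t$,
\item[LC3.] given a compact $K\subset D$ and $T>0$, there is $k\in L^d([0,T])$ with $|f_s-f_t|\le\int_s^tk(\xi)\,d\xi$ on $K$ for $0\le s\le t\le T$.
\end{enumerate}
Its {\sl range} is $\bigcup_tf_t(D)$. It is {\sl associated with} $(\varphi_{s,t})$ if
\begin{equation}\label{assoc}
f_t\circ\varphi_{s,t}=f_s,\qquad 0\le s\le t.
\end{equation}
\end{definition}

By the main results of \cite{CDG}, every evolution family in the unit disk $\D$ has an associated Loewner chain of the same order, and the range can be taken to be a disk or $\C$. Conversely, every chain defines an evolution family, which determines the chain up to a univalent map of its range.

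\subsection{The existence problem in higher dimension}

Arosio, Bracci, Hamada and Kohr \cite{ABHK} carried the converse and the uniqueness over to complete hyperbolic manifolds. They also constructed a chain with values in an abstract manifold $\Omega$, the {\it Loewner range}, which is the direct limit of the maps $\varphi_{s,t}$. The following question was left, see \cite{ABW1,GP}: {\it does every evolution family in a complete hyperbolic domain $D\subset\C^n$ have an associated chain with values in $\C^n$?} Equivalently, is $\Omega$ biholomorphic to a domain in $\C^n$?

The answer is known to be positive for certain families with an attracting fixed point, see \cite{Ar} and the references there. Arosio, Bracci and Wold \cite{ABW1} treated all evolution families in starlike domains by means of Anders\'en--Lempert theory, and spirallike domains followed in \cite{Ha,CG}. The most general result we know is due to Gorai and Paul \cite{GP}. They assume that $D$ is biholomorphic to a Runge domain in $\C^n$, or in a Stein domain of $\C^n$ with the density property. They verify this assumption when $D$ carries a semigroup with a globally attracting fixed point.

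A Runge embedding in $\C^n$ need not exist, even for strongly pseudoconvex $D$, since it forces $H^n(D,\C)=0$. Moreover, an evolution family may contract $D$ towards a submanifold of any dimension, about whose polynomial hull nothing is known. Our purpose is to deal with this situation.

\subsection{Main results}

Recall that $D$ is {\it taut} if every sequence of holomorphic maps $\D\to D$ has a subsequence which converges to a map into $D$ or is compactly divergent. The same then holds with any connected complex manifold in place of $\D$. Complete hyperbolic domains are taut, and taut domains are pseudoconvex. We say that $D$ has {\it continuous boundary} if near each boundary point, in suitable complex affine coordinates, it is the subgraph of a continuous function.

\begin{theorem}\label{T1}
Let $(\varphi_{s,t})$ be an evolution family of order $d$ in a taut domain $D\subset\C^n$, $n\ge2$. Assume one of the following:
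\begin{itemize}
\item[(a)] for some $z_0\in D$, the trajectory $\varphi_{0,t}(z_0)$ has an accumulation point in $D$ as $t\to+\infty$;
\item[(b)] $D$ is bounded, and its boundary is continuous and contains no non-constant analytic disk.
\end{itemize}
Then there is a Loewner chain $f_t:D\to\C^n$ of order $d$ associated with $(\varphi_{s,t})$. If $\varphi_{0,t_k}$ converges to a univalent self-map of $D$ for some $t_k\to+\infty$, the range can be taken to be $D$. Otherwise it can be taken to be a pseudoconvex Runge domain.
\end{theorem}

Condition (a) puts no restriction on the taut domain. It includes the radial case, where the maps have a common fixed point, with arbitrary linear parts. Condition (b) puts no restriction on the family. It answers the question for all bounded strongly pseudoconvex domains, and for all smoothly bounded pseudoconvex domains of finite type.

We do not settle the question when the trajectories leave every compact set and $D$ fails (b). However, one additional dimension is always enough.

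\begin{theorem}\label{T2}
Let $(\varphi_{s,t})$ be an evolution family of order $d$ in any pseudoconvex domain $D\subset\C^n$, and let $\Omega$ be its Loewner range. Then $\Omega\times\C$ is biholomorphic to a Runge domain in $\C^{n+1}$. In particular, there are injective holomorphic immersions $f_t:D\to\C^{n+1}$ satisfying {\rm LC2}, {\rm LC3} and \eqref{assoc}.
\end{theorem}

Both theorems depend on the following result.

\begin{theorem}\label{T3}
Let $Z$ be a connected Stein manifold and $\iota:Z\to\C^n$ an injective holomorphic immersion, with $\dim Z<n$. Then the total space of the normal bundle of $\iota$ is biholomorphic to a Runge domain in $\C^n$.
\end{theorem}

Forstneri\v c and Wold \cite{FW} proved this under the hypothesis that $\iota(Z)$ is exhausted by polynomially convex compact sets, which holds if $\iota$ is proper. Our contribution is the removal of that hypothesis. For instance, $X\times\C$ has a Runge embedding in $\C^{n+1}$ for every pseudoconvex domain $X\subset\C^n$. For the complement $X$ of a hypersurface this was shown in \cite{GP}.

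Section~\ref{S2} collects auxiliary facts. Section~\ref{S3} contains the main new argument, an estimate for polynomial hulls, and the proof of Theorem~\ref{T3}. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S4} and applied to the Loewner PDE in Section~\ref{S5}. In Section~\ref{S6} we show that most Runge embeddings do not start any growing chain.

\section{Evolution families and Runge embeddings}\label{S2}

The statements of this section are essentially known, see \cite{ABW1,GP}. We prove them because our domains are not assumed to be complete hyperbolic. For standard facts on Stein manifolds we refer to \cite{GR,Ho}.

An open subset $U$ of a complex manifold $Y$ is {\it Runge in $Y$} if $\Oh(Y)$ is dense in $\Oh(U)$. It is then Runge in every open set between $U$ and $Y$. If $U$ and $Y$ are Stein, the condition means that $U$ contains the $\Oh(Y)$-hull $\widehat L_Y$ of each compact $L\subset U$. For $Y$ Stein and $V\subset Y$ open, the Oka--Weil theorem gives
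\begin{equation}\label{OW}
\widehat L_Y\subset V\quad\Longrightarrow\quad\widehat L_V=\widehat L_Y.
\end{equation}
We write $\U(Y)$ for the set of relatively compact Stein Runge domains in a connected Stein manifold $Y$. They exhaust $Y$.

A {\it Runge embedding} is a univalent map between Stein manifolds of equal dimension whose image is Runge in the target. Compositions of such maps are Runge embeddings. Two Runge embeddings are {\it isotopic}, $h_0\simeq h_1$, if they are joined by a continuous path of Runge embeddings. We use the Anders\'en--Lempert--Forstneri\v c--Rosay theorem \cite{AL,FR} in the following form, see \cite[Theorem 1.3]{FK}.

\begin{theorem}\label{ALT}
If $n\ge2$ and $h_0,h_1:U\to\C^n$ are isotopic Runge embeddings, then $h_1$ is a locally uniform limit of maps $A\circ h_0$ with $A\in\mathrm{Aut}(\C^n)$.
\end{theorem}

We also use the theorems of Hurwitz and Rouch\'e freely. A limit of univalent maps on a connected manifold is univalent unless its Jacobian vanishes identically. If $h_k\to h$ and $h$ is univalent, then $h_k$ is eventually univalent near any given compact set, and its image eventually contains any given compact subset of the image of $h$.

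\begin{lemma}\label{stable}
Let $X$ be a connected Stein manifold of dimension $n$, $C\subset X$ a compact set and $Y\subset\C^n$ a pseudoconvex domain. Let $h:O_0\to\C^n$ be holomorphic on a neighborhood $O_0$ of $C$ and univalent near $C$, and let $h(C)$ be an $\Oh(Y)$-convex subset of $Y$. Then $C$ has a neighborhood $O$ such that every holomorphic $h'$ close enough to $h$ on $O_0$ is a Runge embedding into $Y$ of every $U\in\U(X)$ contained in $O$.
\end{lemma}

\begin{proof}
Take a neighborhood $O_1\Subset O_0$ of $C$ such that $h$ is univalent near $\overline{O_1}$. Take a Stein open set $V$, Runge in $Y$, with $h(C)\subset V\Subset h(O_1)$, and a neighborhood $O\Subset O_1$ of $C$ with $h(\overline O)\subset V$. If $h'$ is close to $h$, it is univalent on $O_1$ and $h'(O)\subset V\subset h'(O_1)$. The set $h'(U)$ is Runge in $h'(O_1)$, hence in $V$, hence in $Y$.
\end{proof}

By compactness of $[0,1]$, one neighborhood $O$ serves for a whole continuous path of maps satisfying the hypotheses.

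\begin{lemma}\label{glue}
Let a complex manifold $Y$ of dimension $n\ge2$ be the union of Stein domains $U_1\subset U_2\subset\cdots$, each Runge in the next. Let $h_j:U_j\to\C^n$ be Runge embeddings with $h_{j+1}|_{U_j}\simeq h_j$. Then $Y$ is Stein and has a Runge embedding into $\C^n$.
\end{lemma}

\begin{proof}
It is classical that such a union is Stein. Exhaust $Y$ by compact sets $C_j\subset U_j$ with non-empty interiors and $C_j\subset\operatorname{int}C_{j+1}$. Using Theorem~\ref{ALT} inductively, find automorphisms $A_j$, with $A_1=\id$, such that the maps $\tilde h_j=A_j\circ h_j$ satisfy $|\tilde h_{j+1}-\tilde h_j|<2^{-j}\varepsilon$ on $C_j$. They converge to a map $h:Y\to\C^n$. For small $\varepsilon$ its Jacobian is non-zero at a point of $C_1$, so $h$ is univalent. Any $f\in\Oh(h(Y))$ is the locally uniform limit of the functions $f\circ h\circ\tilde h_j^{-1}$, which are holomorphic on the Runge domains $\tilde h_j(U_j)$. Hence $h(Y)$ is Runge.
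\end{proof}

For the rest of this section, $(\varphi_{s,t})$ is an evolution family of order $d$ in a pseudoconvex domain $D$. Its direct limit $\Omega$ is a connected complex manifold, equipped with univalent maps $F_t:D\to\Omega$ such that $F_t\circ\varphi_{s,t}=F_s$. The domains $\Omega_t:=F_t(D)$ exhaust $\Omega$. The next lemma is a case of the theorem of Docquier and Grauert \cite{DG}.

\begin{lemma}\label{runge}
For $s\le T$, the domain $\Omega_s$ is Runge in $\Omega_T$. Equivalently, $\varphi_{s,T}:D\to D$ is a Runge embedding.
\end{lemma}

\begin{proof}
Let $L\subset\Omega_s$ be compact and let $L_t$ be its $\Oh(\Omega_t)$-hull, $s\le t\le T$. The sets $F_t^{-1}(L)=\varphi_{s,t}(F_s^{-1}(L))$ lie in one $\Oh(D)$-convex compact set $M$. By continuity and EF1, there is $\delta>0$ such that $M\subset\varphi_{u,t}(D)$ whenever $s\le u\le t\le T$ and $t-u\le\delta$. For such $u,t$ we have $L_t\subset F_t(M)\subset\Omega_u$, so $L_t=L_u$ by \eqref{OW}. Finitely many steps give $L_T=L_s\subset\Omega_s$.
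\end{proof}

\begin{proposition}[cf.\ \cite{GP}]\label{reduce}
If $n\ge2$ and $D$ has a Runge embedding into $\C^n$, then so does $\Omega$.
\end{proposition}

\begin{proof}
Let $h$ be a Runge embedding of $D$ and put $h_j=h\circ F_j^{-1}$ on $\Omega_j$. By Lemma~\ref{runge}, the maps $h\circ\varphi_{j,t}\circ F_j^{-1}$, $j\le t\le j+1$, form an isotopy from $h_j$ to $h_{j+1}|_{\Omega_j}$. Apply Lemma~\ref{glue}.
\end{proof}

\begin{lemma}[cf.\ {\cite[Lemma 3.2]{CDG}}]\label{order}
For any holomorphic $h:\Omega\to\C^k$, the maps $f_t=h\circ F_t$ satisfy {\rm LC2}, {\rm LC3} and \eqref{assoc}.
\end{lemma}

\begin{proof}
Only LC3 needs an argument. The maps $f_t=f_T\circ\varphi_{t,T}$, $t\le T$, are locally uniformly bounded, and so uniformly Lipschitz on compact sets. Hence, on a compact $K$ and for $s\le t\le T$,
\[
|f_s-f_t|=|f_t\circ\varphi_{s,t}-f_t|\le C_{K,T}\,|\varphi_{s,t}-\varphi_{s,s}|.
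\]
Now use EF3.
\end{proof}

\section{Polynomial hulls and Runge tubes}\label{S3}

Compact totally real submanifolds of $\C^n$ of dimension less than $n$ are generically polynomially convex, see \cite{FR,LW}. We need a counterpart for complex submanifolds, where local perturbations are not available. We will perturb the submanifold so that it becomes part of a closed variety with at most $n$ sheets through each point, and then confine the hull by summing a plurisubharmonic function over the sheets.

Write $\widehat X$ for the polynomial hull of a compact set $X\subset\C^n$. We start with a form of Rossi's local maximum principle \cite{Ro}.

\begin{lemma}\label{rossi}
Let $p\in\widehat X\setminus X$, and suppose that near $p$ the set $\widehat X$ lies in a complex submanifold $S$. If $w$ is continuous and plurisubharmonic on $S$ near $p$ and $\varepsilon>0$, then the restriction of $w+\varepsilon|z|^2$ to $\widehat X$ has no local maximum at $p$.
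\end{lemma}

\begin{proof}
Extend $w$ to a neighborhood of $p$ in $\C^n$ by a local holomorphic retraction onto $S$. If the assertion fails, the plurisubharmonic function $w+\varepsilon|z|^2-\varepsilon|z-p|^2$ has a strict local maximum on $\widehat X$ at $p$. By Rossi's theorem, $p$ lies in the polynomial hull of $\widehat X\cap\partial b$ for every small ball $b$ centered at $p$. This is a contradiction, since polynomial and plurisubharmonic hulls agree in a ball.
\end{proof}

The point of the next lemma is that its constant depends only on $c$ and $m$.

\begin{lemma}\label{hull}
Let $M$ be a complex manifold of dimension $m$, $B\subset\C^n$ an open ball, and $\Phi:M\to B$ a proper holomorphic map whose fibers have at most $c$ points. Let $u\le0$ be a continuous plurisubharmonic function on $M$, and let $K\subset\{u\le-1\}$ be compact. Then
\[
\widehat{\Phi(K)}\subset\Phi\big(\{u\le-c^{-m-1}\}\big).
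\]
\end{lemma}

\begin{proof}
Put $X=\Phi(K)$ and $Y=\widehat X$, a compact subset of $B$. By Remmert's theorem, $S_0=\Phi(M)$ is an analytic subset of $B$ of dimension at most $m$. It is the common zero set of functions in $\Oh(B)$, and these are limits of polynomials, so $Y\subset S_0$. Define
\[
\mu(z)=\min_{\Phi(x)=z}u(x)\quad(z\in S_0),\qquad Y_j=\{z\in Y:\mu(z)>-c^{-j}\}.
\]
The sets $Y_j$ decrease and are disjoint from $X$. They are open in $Y$, because $\Phi$ is a closed map. We show by induction that $Y_j$ lies in an analytic subset $S_j\subset S_0$ of $B$ of dimension at most $m-j$. For $j=m+1$ this says that $Y_{m+1}$ is empty, which is the assertion.

Suppose $S_j$ has been found, with $j\le m$. The map $\Phi:\Phi^{-1}(S_j)\to S_j$ is finite, proper and onto. Hence there is an analytic subset $S_{j+1}\subset S_j$ of dimension less than $m-j$ such that $S_j\setminus S_{j+1}$ is a manifold over which this map is an unbranched holomorphic covering. On that manifold the function
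\[
v(z)=\sum_{\Phi(x)=z}u(x)
\]
is continuous and plurisubharmonic. Since $u\le0$,
\begin{equation}\label{vmu}
c\,\mu\le v\le\mu\le0.
\end{equation}

Let $p\in Y_j\setminus S_{j+1}$. Choose $\chi\in\Oh(B)$ vanishing on $S_{j+1}$, with $\chi(p)\ne0$ and $|\chi|\le1$ on $Y$. For $\varepsilon>0$ consider
\[
v+\varepsilon\log|\chi|+\varepsilon|z|^2
\]
on the compact set $\overline{Y_j}\subset S_j$, with the value $-\infty$ at the zeros of $\chi$. As $v\le0$, this function is upper semicontinuous. It attains its maximum at a point $p_0$ with $\chi(p_0)\ne0$. Since $Y_j$ is open in $Y$ and misses $X$, Lemma~\ref{rossi} shows that $p_0\notin Y_j$. Thus $v(p_0)\le\mu(p_0)\le-c^{-j}$, and
\[
v(p)+\varepsilon\log|\chi(p)|\le-c^{-j}+\varepsilon\max_Y|z|^2.
\]
Letting $\varepsilon\to0$ and using \eqref{vmu}, we get $\mu(p)\le-c^{-j-1}$, that is, $p\notin Y_{j+1}$. Hence $Y_{j+1}\subset S_{j+1}$.
\end{proof}

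We also need Bishop's theorem on special analytic polyhedra (\cite{Bi}, see also \cite[Chapter VII, Section C]{GR}): {\it if $L$ is an $\Oh(Z)$-convex compact set in a Stein manifold $Z$ of dimension $m\ge1$ and $V$ is a neighborhood of $L$, there are $a_1,\dots,a_m\in\Oh(Z)$ and a union $\Pi$ of components of $\{\max_i|a_i|<1\}$ with $L\subset\Pi\Subset V$.} Note that $\max_i|a_i|=1$ on $\partial\Pi$.

\begin{theorem}\label{perturb}
Let $Z$ be a Stein manifold of dimension $m$, $1\le m<n$, and let $K\subset Z$ be compact and $\Oh(Z)$-convex. Let $\gamma_0,\gamma_1:Z\to\C^n$ be holomorphic maps such that $\gamma_s=(1-s)\gamma_0+s\gamma_1$ is an injective immersion near $K$ for each $s\in[0,1]$. Then $K$ has a neighborhood $V_0$ with the following property. For every $\varepsilon>0$ there is a holomorphic $q:Z\to\C^n$, with $|q|<\varepsilon$ on $V_0$, such that $(\gamma_s+q)(K')$ is polynomially convex for all $s\in[0,1]$ and all $\Oh(Z)$-convex compact sets $K'\subset K$.
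\end{theorem}

\begin{proof}
By compactness, all $\gamma_s$ are injective immersions on one neighborhood $V\Subset Z$ of $K$. Choose a smooth plurisubharmonic exhaustion $u$ of $Z$ with $u\le-1$ on $K$ and $\{u\le0\}\subset V$ \cite[Theorem 5.1.6]{Ho}. The compact set
\[
L=\{u\le-n^{-m-1}\}\supset K
\]
is $\Oh(Z)$-convex. Take $a_1,\dots,a_m$ and $\Pi$ from Bishop's theorem, with $L\subset\Pi\Subset\{u<0\}$, and fix an open set $V_0$ with $L\subset V_0\Subset\Pi$. We may assume that $\varepsilon<1$ is so small that $|q|<\varepsilon$ on $V_0$ makes every $\gamma_s+q$ an injective immersion near $L$. Let $B$ be the ball centered at $0$ of a radius $R>1+\sup_s\sup_V|\gamma_s|$.

\step{1}{There is $q$, with $|q|<\varepsilon$ on $V_0$, such that each $\gamma_s+q$ maps $\partial\Pi$ outside $\overline B$ and has fibers with at most $n$ points.}

Put $Q=3R\,(a_1^k,\dots,a_m^k,0,\dots,0)$, with $k$ so large that $|Q|<\varepsilon/2$ on $V_0$. On $\partial\Pi$ we have $|\gamma_s+Q|>2R$.

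Embed $Z$ in a Euclidean space, and let $\mathcal P$ be the space of restrictions to $Z$ of $\C^n$-valued polynomial maps of degree at most $n$. Its elements take arbitrary values at any $n+1$ distinct points. Consider the tuples $(q_1,s,x_0,\dots,x_n)$, with $q_1\in\mathcal P$, $s\in[0,1]$ and distinct $x_i\in Z$, such that $\gamma_s+Q+q_1$ has the same value at all the $x_i$. For fixed $s$ and $x_i$, these are $n^2$ independent complex affine conditions on $q_1$. So the tuples form a smooth manifold with boundary, of real dimension
\[
\dim_\R\mathcal P+1+2m(n+1)-2n^2\le\dim_\R\mathcal P-1.
\]
Here we used $m\le n-1$. The projection of this manifold to $\mathcal P$ has measure zero. Choose $q_1$ outside the projection, with $|q_1|<\varepsilon/2$ on $\overline\Pi$, and set $q=Q+q_1$.

\step{2}{This $q$ has the required property.}

Fix $s$ and $K'$. Put $\Phi=\gamma_s+q$ and $M=\Pi\cap\Phi^{-1}(B)$. Then $L\subset M$, $u<0$ on $M$, and $\Phi:M\to B$ is proper by Step~1. Lemma~\ref{hull} with $c=n$ gives
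\[
Y:=\widehat{\Phi(K')}\subset\Phi(L).
\]
The map $\Phi$ sends a neighborhood of $L$ biholomorphically onto a locally closed submanifold $S\supset Y$. Let $\Psi$ be the inverse. For $f\in\Oh(Z)$ and $\eta>0$, Lemma~\ref{rossi} shows that $|f\circ\Psi|+\eta|z|^2$ attains its maximum over $Y$ on $\Phi(K')$. Letting $\eta\to0$, we see that $\Psi(Y)$ lies in the $\Oh(Z)$-hull of $K'$, which is $K'$. Thus $Y=\Phi(K')$.
\end{proof}

Now let $\iota:Z\to\C^n$ be as in Theorem~\ref{T3}. Since $Z$ is Stein, the normal bundle can be realized as a holomorphic subbundle $N\subset Z\times\C^n$ with $d\iota(T_xZ)\oplus N_x=\C^n$. For $W\in\U(Z)$ and $r>0$, the {\it tube}
\[
N(W,r)=\{(x,v)\in N:x\in W,\ |v|<r\}
\]
belongs to $\U(N)$. As in \cite{FW}, we use the dilations $c_\lambda(x,v)=(x,\lambda v)$. For $0<\lambda\le1$ they are Runge embeddings of each tube into itself.

\begin{proof}[Proof of Theorem~\ref{T3}]
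We may assume $\dim Z\ge1$. Exhaust $Z$ by increasing domains $W_j\in\U(Z)$, let $K_j$ be the $\Oh(Z)$-hull of $\overline{W_j}$, and put $P_j=N(W_j,j)$. For $\gamma\in\Oh(Z)^n$ define
\[
J_\gamma:N\to\C^n,\qquad J_\gamma(x,v)=\gamma(x)+v.
\]
Choose decreasing convex neighborhoods $\mathcal N_j$ of $\iota$ in $\Oh(Z)^n$ such that $J_\gamma$ is univalent near $K_j\times\{0\}$ for $\gamma\in\mathcal N_j$. Apply Theorem~\ref{perturb} to the constant path $\iota$ and a sufficiently large compact set. We get $\iota_j\in\mathcal N_j$ such that $\iota_j(K_i)$ is polynomially convex for all $i\le j$. By Lemma~\ref{stable},
\[
h_j=J_{\iota_j}\circ c_{\delta_j}:P_j\to\C^n
\]
is a Runge embedding for some $\delta_j>0$. Decreasing $\delta_j$ changes $h_j$ by an isotopy.

The segment from $\iota_j$ to $\iota_{j+1}$ lies in $\mathcal N_j$. Apply Theorem~\ref{perturb} to it, with $K=K_j$, and consider the broken line with vertices
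\[
\iota_j,\qquad\iota_j+q,\qquad\iota_{j+1}+q,\qquad\iota_{j+1}.
\]
If $q$ is small enough on $V_0$, then $J_\gamma$ is univalent near $K_j\times\{0\}$ for all $\gamma$ on this line, and the two outer segments are covered by Lemma~\ref{stable} applied to $J_{\iota_j}$ and $J_{\iota_{j+1}}$. On the middle segment $\gamma(K_j)$ is polynomially convex, so the lemma applies at each of its points. Hence there is $\delta\in(0,\min(\delta_j,\delta_{j+1}))$ such that $J_\gamma\circ c_\delta|_{P_j}$ is a Runge embedding for all $\gamma$ on the broken line. Therefore $h_{j+1}|_{P_j}\simeq h_j$, and Lemma~\ref{glue} gives a Runge embedding of $N=\bigcup_jP_j$.
\end{proof}

\section{Loewner chains and evolution families}\label{S4}

The unconditional statement is now immediate.

\begin{proof}[Proof of Theorem~\ref{T2}]
Theorem~\ref{T3}, applied to $D\times\{0\}\subset\C^{n+1}$, gives a Runge embedding of $D\times\C$. The maps $\varphi_{s,t}\times\id_\C$ form an evolution family in $D\times\C$ with Loewner range $\Omega\times\C$. By Proposition~\ref{reduce} there is a Runge embedding $h:\Omega\times\C\to\C^{n+1}$. Put $f_t=h(F_t(\cdot),0)$ and use Lemma~\ref{order}.
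\end{proof}

To stay in $\C^n$ we must produce a Runge embedding of $D$ itself. Denote by $\mathcal S$ the set of Runge embeddings $D\to D$ isotopic to the identity. It is closed under composition. By Lemma~\ref{runge} it contains all elements of evolution families.

\begin{proposition}\label{retract}
Let $D\subset\C^n$, $n\ge2$, be a pseudoconvex domain. Suppose that a sequence $\psi_l\in\mathcal S$ converges to a holomorphic retraction $\rho$ of $D$ onto a closed submanifold $Z$ with $\dim Z<n$. Then $D$ has a Runge embedding into $\C^n$.
\end{proposition}

\begin{proof}
The manifold $Z$ is connected and Stein. Let $N\subset Z\times\C^n$ be its normal bundle, as above, and put $\tau(x,v)=x+v$. Call a tube $P=N(W,r)$ {\it admissible} if $\tau$ is univalent near $\overline P$, $\tau(\overline P)\subset D$, and $\tau(P)$ is Runge in $D$. Since $Z$ is closed in $D$, its $\Oh(Z)$-convex compact subsets are $\Oh(D)$-convex. So Lemma~\ref{stable} shows that $N(W,r)$ is admissible for any $W\in\U(Z)$ and small $r$.

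For $U\in\U(D)$, call a Runge embedding $e=(e',e''):U\to N\subset Z\times\C^n$ {\it normalized} if
\[
e(x)=(x,0)\quad\text{and}\quad de''(x)v=v\qquad\text{for }x\in Z\cap U,\ v\in N_x.
\]

\step{1}{Every $U\in\U(D)$ has a normalized embedding.}

Take an admissible tube $P=N(W,r)$ with $\rho(\overline U)\subset W$. In particular $Z\cap U\subset W$. The maps $\tau_l(x,v)=\psi_l(x)+v$ converge to $\tau$. Hence, for large $l$, the map $\tau_l$ is univalent on $P$ and
\[
\psi_l(U)\subset\tau_l(P)\subset D.
\]
Fix such an $l$ and let $e_0=(\tau_l|_P)^{-1}\circ\psi_l$. This map is univalent on an open subset of $D$ containing $U\cup W$, and $e_0(x)=(x,0)$ on $W$. The set $\psi_l(U)$ is Runge in $D$, hence in $\tau_l(P)$. So $e_0(U)$ is Runge in $P$, and therefore in $N|_W$.

For $x\in W$ the differential $de_0(x)$ is invertible and is the identity on $T_xZ$. Thus $\Lambda(x,v)=(x,de_0''(x)v)$ is a holomorphic bundle automorphism of $N|_W$. As $N|_W$ is Runge in $N$, the map $\Lambda^{-1}\circ e_0|_U$ is a normalized embedding.

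\step{2}{Every $U\in\U(D)$ lies in some $U^*\in\U(D)$ such that all normalized embeddings of $U^*$ have isotopic restrictions to $U$.}

Take $P$ as in Step~1, and fix $k$ with $\psi_k(U)\subset\tau(P)$. Then $\sigma=(\tau|_P)^{-1}\circ\psi_k|_U$ is a Runge embedding of $U$ into $P$. Let $\omega_s:D\to D$, $0\le s\le1$, be an isotopy from $\id$ to $\psi_k$. Choose $U^*$ containing $\tau(P)$ and all the sets $\omega_s(U)$.

Let $e$ be a normalized embedding of $U^*$. Then $E=e\circ\tau|_P$ is a Runge embedding of $P$ into $N$, and the maps $e\circ\omega_s|_U$ give $e|_U\simeq E\circ\sigma$. By the normalization,
\[
E(x,v)=\big(x+O(|v|),\ v+O(|v|^2)\big),
\]
locally uniformly in $x\in W$. So the Runge embeddings $c_\lambda^{-1}\circ E\circ c_\lambda:P\to N$, $0<\lambda\le1$, converge to the inclusion as $\lambda\to0$. It follows that $e|_U\simeq\sigma$ as maps into $N$, and $\sigma$ does not depend on $e$.

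\step{3}{End of the proof.}

Exhaust $D$ by domains $U_j\in\U(D)$ with $U_j^*\subset U_{j+1}$. Let $e_j$ be a normalized embedding of $U_{j+1}$. By Step~2, $e_{j+1}|_{U_j}\simeq e_j|_{U_j}$. Theorem~\ref{T3} gives a Runge embedding $H:N\to\C^n$, and Lemma~\ref{glue} applies to $h_j=H\circ e_j|_{U_j}$.
\end{proof}

For trajectories that go to the boundary we use a known local fact.

\begin{lemma}\label{local}
If a pseudoconvex domain $D$ has continuous boundary, every $p\in\partial D$ has a neighborhood $O_p$ such that $D\cap O_p$ is Runge in $\C^n$.
\end{lemma}

\begin{proof}
In suitable affine coordinates centered at $p$, write $z=(y,\xi)$ with $\xi=\operatorname{Im}z_n$ and $y\in\R^{2n-1}$. Choose $O_p=b\times(-r,r)$, with $b$ a ball, such that $D\cap O_p$ is given by $\xi<\phi(y)$, where $\phi$ is continuous and $|\phi|<r/2$. The domain $V=\{y\in b,\ \xi<\phi(y)\}$ is locally pseudoconvex, hence pseudoconvex. The translations $\xi\mapsto\xi-(t-s)$ form an evolution family in $V$. By Lemma~\ref{runge}, the upward translates of $V$ are Runge in one another, so $V$ is Runge in their union $b\times\R$, which is convex. Finally, $D\cap O_p=V\cap\{\xi>-r\}$ is Runge in $V$.
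\end{proof}

In the first part of the next proof, the passage to a limit retraction follows an idea of Forn\ae ss and Sibony \cite{FS}.

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemma~\ref{order} it suffices to map $\Omega$ biholomorphically onto a domain of the stated kind.

Assume (a), and take $t_k\to+\infty$ with $z_k:=\varphi_{0,t_k}(z_0)\to z_*\in D$. If possible, choose the sequence so that $\varphi_{0,t_k}$ converges to a univalent self-map. By tautness and a diagonal argument, we may assume that the maps $F_{t_k}^{-1}:\Omega_{t_k}\to D$ converge to a holomorphic map $g:\Omega\to D$. The self-maps
\[
\alpha_k:=g\circ F_{t_k}=\lim_{l\to\infty}\varphi_{t_k,t_l}
\]
satisfy $\alpha_k(z_k)=z_*$. So we may also assume that they converge to a self-map $\alpha$ of $D$. From $\alpha_k\circ F_{t_k}^{-1}=g$ we obtain $\alpha\circ g=g$.

Suppose that $g\circ F_0=\lim\varphi_{0,t_k}$ is univalent. Then $g$ is univalent, and $\alpha=\id$ by the identity principle. Each point of $D$ therefore lies in $\alpha_k(D)\subset g(\Omega)$ for large $k$. So $g:\Omega\to D$ is biholomorphic.

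Otherwise the Jacobians of $g$ and of $\alpha$ vanish identically. Since $\alpha(z_*)=z_*$, the iterates of $\alpha$ are not compactly divergent. In a taut manifold this implies that a subsequence of the iterates converges to a holomorphic retraction $\rho$ onto a closed submanifold $Z$ \cite[Theorem 2.1.29]{Ab}. The Jacobian of $\rho$ vanishes, so $\dim Z<n$. The closure of $\mathcal S$ in $\mathrm{Hol}(D,D)$ is a semigroup containing every $\alpha_k$, so it contains $\alpha$ and $\rho$. Propositions~\ref{retract} and~\ref{reduce} give a Runge embedding of $\Omega$ into $\C^n$.

Now assume that (b) holds and (a) fails. Every limit map of $\varphi_{0,t}$ as $t\to+\infty$ takes values in $\partial D$, and so is constant. Let $U\in\U(D)$. By Montel's theorem there is $T(U)$ such that, for each $t\ge T(U)$, the set $\varphi_{0,t}(U)$ lies in one of the neighborhoods $O_p$ of Lemma~\ref{local}. This set is Runge in $D$, hence in $D\cap O_p$, hence in $\C^n$. Thus the maps $\varphi_{0,t}|_U$, $t\ge T(U)$, are isotopic Runge embeddings into $\C^n$. Exhaust $D$ by increasing $U_j\in\U(D)$, choose increasing $T_j\ge T(U_j)$, and apply Lemma~\ref{glue} to $\varphi_{0,T_j}|_{U_j}$. We get a Runge embedding of $D$, and Proposition~\ref{reduce} gives one of $\Omega$.
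\end{proof}

\section{Loewner chains and partial differential equations}\label{S5}

Let $D\subset\C^n$, $n\ge2$, be complete hyperbolic. A {\it Herglotz vector field of order $d$} is a map $G:D\times[0,+\infty)\to\C^n$, holomorphic in $z$ and measurable in $t$, which is bounded on each compact subset of $D$ by an $L^d_{\rm loc}$ function of $t$, and such that $G(\cdot,t)$ generates a semigroup of self-maps of $D$ for a.e.\ $t$. By \cite{BCM2,AB}, the solutions of $\dot w=G(w,t)$ form an evolution family of order $d$. By \cite[Section 5]{ABHK}, the corresponding maps $F_t:D\to\Omega$ solve the Loewner PDE
\begin{equation}\label{PDE}
\frac{\partial f_t}{\partial t}(z)=-df_t(z)\,G(z,t),\qquad z\in D,\ \text{a.e. }t\ge0.
\end{equation}
The equation is preserved by composition with a holomorphic map on the left. So Theorems~\ref{T1} and~\ref{T2} give the following.

\begin{corollary}
Equation \eqref{PDE} always has a solution by injective holomorphic immersions $D\to\C^{n+1}$. It has a solution which is a Loewner chain of order $d$ with values in $\C^n$ in each of these cases:
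\begin{enumerate}
\item some solution of $\dot w=G(w,t)$ on $[0,+\infty)$ accumulates in $D$ as $t\to+\infty$, for instance because $G(z_0,\cdot)=0$ for some $z_0\in D$;
\item $D$ satisfies condition {\rm(b)} of Theorem~\ref{T1}, for instance because it is bounded and strongly pseudoconvex.
\end{enumerate}
\end{corollary}

\section{Remarks about initial maps}\label{S6}

Every univalent function in $\D$ is the first element of a Loewner chain with range $\C$. The corresponding questions for the ball were raised in \cite{ABW2}. Forn\ae ss and Wold \cite{FoW} found a non-Runge embedding of the ball of $\C^3$ which starts no normalized chain. Bracci and Gumenyuk \cite{BG} found a Runge embedding of the ball which starts no normalized chain with range $\C^n$. In fact, a typical Runge embedding cannot grow at all, whatever the range or normalization. So in Theorem~\ref{T1} the map $f_0$ cannot in general be prescribed, even among Runge embeddings.

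\begin{proposition}
Let $D\subset\C^n$, $n\ge2$, be a taut domain whose set $\mathcal R$ of Runge embeddings into $\C^n$ is not empty. For all $f$ in a dense $G_\delta$ subset of $\mathcal R$, no taut domain contains $f(D)$ properly. In particular, every Loewner chain with $f_0=f$ has $f_t(D)=f(D)$ for all $t$.
\end{proposition}

\begin{proof}
By Hurwitz's theorem and the end of the proof of Lemma~\ref{glue}, $\mathcal R$ is closed in the open subset of $\Oh(D)^n$ where the Jacobian at a fixed point is non-zero. So $\mathcal R$ is a Baire space. Let $\delta(a)$ be the distance from $a$ to $\partial D$. For a ball $b$ with rational center and radius, and for $k\in\mathbb N$, let $\mathcal R_{b,k}$ be the open set of those $f\in\mathcal R$ such that either $\overline b\subset f(D)$, or there is $a\in D$ with
\[
f(a)\in b,\qquad\delta(a)\,\|df(a)\|>k.
\]

This set is dense. Indeed, suppose that $f\in\mathcal R$ and $\overline b\not\subset f(D)$, and let $K\subset D$ be compact and $\Oh(D)$-convex. Then $f(K)$ is polynomially convex. Pick $a\in D\setminus K$ and $w\in b\setminus f(K)$. By \cite[Proposition 2.1]{F}, there is $A\in\mathrm{Aut}(\C^n)$, arbitrarily close to the identity on $f(K)$, which sends $f(a)$ to $w$ with any prescribed invertible differential. If that differential is a large multiple of the identity, then $A\circ f\in\mathcal R_{b,k}$.

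Let $f$ belong to all $\mathcal R_{b,k}$, and suppose that $f(D)\subsetneq V$ with $V$ a taut domain. Take $p\in V\cap\partial f(D)$. Using balls that contain $p$ and shrink to it, we find $a_k\in D$ and unit vectors $v_k$ with $f(a_k)\to p$ and $\delta(a_k)|df(a_k)v_k|>k$. The disks $\zeta\mapsto f(a_k+\zeta\,\delta(a_k)v_k)$, $\zeta\in\D$, lie in $V$. Their centers converge in $V$ and their derivatives at $0$ are unbounded. This contradicts tautness.
\end{proof}

\end{document}
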